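\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}

\title{Induced bipartite graphs in locally sparse graphs:\\ a polynomial comparison with Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
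A graph is \emph{$(c,t)$-sparse} if the edge density between any two sets of at least $t$ vertices is at most $1-c$. Ding, Gao, Liu, Luan and Sun proved that an $n$-vertex $(c,t)$-sparse graph with $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has an induced $C_{2\ell}$. We show that the same hypothesis forces an induced copy of \emph{every} fixed bipartite graph $H$ with $\ex(n,H)=O(n^{1+1/(12\ell)})$. This establishes a polynomial form of a conjecture of Hunter, Milojevi\'c, Sudakov and Tomon for all bipartite graphs. The result follows from a structural theorem with optimal exponents, which has the even cycle theorem as a special case. We also show that, for every connected bipartite $H$, the extremal problem in $(c,t)$-sparse graphs reduces to the one in $K_{s,s}$-free graphs, up to a factor $(n/t)^{o(1)}$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. For bipartite $H$ its order of magnitude is rarely known. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} showed that it is subquadratic, and Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2\ell})=O(n^{1+1/\ell})$. Faudree and Simonovits~\cite{FS} obtained the same bound for the theta graph $\Theta_\ell^q$, which consists of $q$ internally disjoint paths of length $\ell$ with common ends. Conlon~\cite{Con} showed that their bound is tight when $q$ is large in terms of $\ell$. In the other direction, if $H$ contains a cycle, then the standard deletion argument in a random graph gives
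\begin{equation}\label{eq:deletion}
\ex(n,H)=\Omega\big(n^{1+\beta(H)}\big),\qquad\text{where}\qquad \beta(H):=\max_F\frac{e(F)-v(F)+1}{e(F)-1}
\end{equation}
and $F$ ranges over the subgraphs of $H$ that contain a cycle. We put $\beta(H)=0$ for forests.

To obtain a meaningful problem for induced copies of $H$, one has to exclude dense pieces from the host graph. Following Loh, Tait, Timmons and Zhou~\cite{LTTZ}, one may forbid a second graph as a subgraph. Let $\ex^*(n,H,s)$ be the largest size of an $n$-vertex $K_{s,s}$-free graph with no induced copy of $H$. For $s\ge v(H)$ this is at least $\ex(n,H)$. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} proposed that the two functions have the same order.

\begin{conj}[\cite{HMST}]\label{conj}
If $H$ is connected and bipartite, then $\ex^*(n,H,s)=O_{H,s}(\ex(n,H))$.
\end{conj}

As evidence, they matched the best known Tur\'an bounds for trees, even cycles, the cube, and graphs with bounded degrees on one side. Dong, Gao, Li and Liu~\cite{DGLL} did the same for theta graphs and long prisms.

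Fox, Nenadov and Pham~\cite{FNP} introduced a wider setting. For vertex sets $A,B$, which may intersect, let $e(A,B)$ count the adjacent pairs in $A\times B$. A graph is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $|A|,|B|\ge t$. Every $K_{s,s}$-free graph is $(1/s^2,s)$-sparse. For fixed $0<p<1$, with high probability all subgraphs of $G(n,p)$ are $(c,O(\log n))$-sparse for some $c=c(p)>0$. So this setting also includes the problem of Alon, Krivelevich and Samotij~\cite{AKS} on hereditary properties in random graphs. We write $\ex_{c,t}(n,H)$ for the largest size of an $n$-vertex $(c,t)$-sparse graph with no induced copy of $H$. Fox, Nenadov and Pham bounded this function for trees and for graphs with bounded degrees on one side. Confirming a conjecture of theirs, Ding, Gao, Liu, Luan and Sun~\cite{DGLLS} proved that
\begin{equation}\label{eq:cycle}
\ex_{c,t}(n,C_{2\ell})=O_{c,\ell}\big(t^{1-1/\ell}n^{1+1/\ell}\big).
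\end{equation}
A counting version for $c$ close to $1$ was found by D\v{z}avoronok, Gabsdil, Mylet, Popa and Shao~\cite{DGMPS}.

The results with exponent below $3/2$ in this list all concern particular families. The bounds in~\cite{BBCD,FNP,GH,HMST} that apply to an arbitrary $H$ are never smaller than $n^{3/2}$ once $H$ has a cycle, however small $\ex(n,H)$ may be. Our main result needs no information about $H$ beyond its Tur\'an number.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ be an integer, let $c>0$, and let $H$ be any bipartite graph with $\ex(n,H)=O(n^{1+1/(12\ell)})$. Then there is $C=C(c,H,\ell)$ such that $\ex_{c,t}(n,H)\le Ct^{1-1/\ell}n^{1+1/\ell}$ for all $n$ and $t$.
\end{theorem}

Conjecture~\ref{conj} says that the two extremal problems allow the same average degree, up to a constant factor. We obtain that the two average degrees are polynomially related, with an exponent that does not depend on $H$ or $s$.

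\begin{cor}\label{cor:poly}
For every bipartite graph $H$ containing a cycle and every $s$,
\[
\frac{\ex^*(n,H,s)}{n}=O_{H,s}\left(\Big(\frac{\ex(n,H)}{n}\Big)^{24}\right).
\]
\end{cor}

Both statements come from a structural theorem in which the exponent suffers no loss.

\begin{defn}\label{def:scattered}
A graph $H$ with bipartition $(A,B)$ is \emph{$\ell$-scattered} if it has no cycle shorter than $2\ell$, and there is a set $R\subseteq A$ such that $H-R$ is a forest and any two vertices of $R$ are at distance at least $2\ell$ in $H$.
\end{defn}

\begin{theorem}\label{thm:scattered}
Let $\ell\ge2$, let $c>0$, and let $H$ be $\ell$-scattered. Then there is $C=C(c,H,\ell)$ such that $\ex_{c,t}(n,H)\le Ct^{1-1/\ell}n^{1+1/\ell}$ for all $n$ and $t$.
\end{theorem}

The case $|R|=1$ covers every bipartite graph of girth at least $2\ell$ in which one vertex meets all cycles. In particular it contains~\eqref{eq:cycle} and its extension to all theta graphs. Taking $R$ to be the set of branch vertices, we also cover every subdivision of a multigraph by paths of even, possibly unequal, lengths at least $2\ell$. For the ordinary Tur\'an numbers of such families see~\cite{FS,Jan,JS,LY}. The bound is tight throughout the range of $t$.

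\begin{cor}\label{cor:tight}
For each $\ell\ge2$ there is $q$ such that, if $0<c<1$ and $H$ is a connected $\ell$-scattered graph containing $\Theta_\ell^q$, then $\ex_{c,t}(n,H)=\Theta_{c,H}(t^{1-1/\ell}n^{1+1/\ell})$ whenever $n\ge 2t$ and $t$ is large in terms of $c$ and $H$.
\end{cor}

The expression $t^{1-1/\ell}n^{1+1/\ell}=t^2(n/t)^{1+1/\ell}$ is the size of a $t$-fold blow-up of a graph on $n/t$ vertices. Our last theorem shows that blow-ups predict the dependence on $t$ for every connected bipartite graph, whatever its Tur\'an number.

\begin{theorem}\label{thm:scaling}
Let $H$ be a connected bipartite graph on at least three vertices, and let $0<c<1$ and $\eta>0$. There are $s$ and $C$ such that, for all $t\ge C$ and $n\ge2t$, and with $m=\lfloor n/t\rfloor$,
\[
C^{-1}t^2\,\ex^*(m,H,s)\le \ex_{c,t}(n,H)\le Ct^2m^{\eta}\,\ex^*(m,H,s).
\]
\end{theorem}

Thus any bound $\ex^*(n,H,s)=O_s(n^{1+\alpha})$, however poor its dependence on $s$, gives $\ex_{c,t}(n,H)\le t^2(n/t)^{1+\alpha+o(1)}$. This applies, for instance, to the bounds for the cube and for prisms mentioned above.

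\medskip
\noindent\textbf{Our approach.} Like~\cite{DGLLS}, we use the admissible and good paths of Conlon, Janzer and Lee~\cite{CJL}. They give a length $j\le\ell$ for which a constant proportion of the $j$-paths have many alternatives with the same ends. Any fixed number of neighbours of one vertex, which we call hubs, can then be joined by such paths to a common large set. This observation comes from~\cite{CJL}, and it is also central to the proof of the rational exponents conjecture presented in~\cite{Rat}. We send $R$ to the hubs. The forest $H-R$ is allowed to branch at every vertex of the connecting paths, and this is what makes the class of embeddable graphs so large.

To keep the copy induced we embed it at random. We glue random $j$-paths in a tree-like way, along either a common initial segment or a common last vertex. Any two vertices that do not lie on a common path are then conditionally independent and well spread, so they are unlikely to be adjacent. Fox, Nenadov and Pham~\cite{FNP} glued distributions to find induced trees, and the use of conditional independence to rule out chords appears in~\cite{DGMPS}. By the bootstrapping lemma of~\cite{DGLLS}, the sparseness parameter can be chosen after all the other constants, which removes the need for any cleaning. Theorem~\ref{thm:scaling} is proved separately, by a fingerprint argument in the style of Kleitman and Winston~\cite{KW}.

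\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} reduces Theorems~\ref{thm:main} and~\ref{thm:scattered} to Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:scaling} contains the proofs of Theorem~\ref{thm:scaling} and Corollary~\ref{cor:tight}. Section~\ref{sec:remarks} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} The parameter $t$ is a positive integer. We write $u\sim v$ if the vertices $u$ and $v$ are \emph{equal or adjacent}. Walks and paths are ordered sequences of vertices, and a \emph{$j$-path} has $j$ edges. We write $N(v)$ for the neighbourhood of $v$, and $N(S)$ for the common neighbourhood of a set $S$, with $N(\emptyset)=V(G)$. Finally, $x_+=\max\{x,0\}$.

\begin{lemma}[{\cite[Corollary 1.3]{FNP}}]\label{lem:fnp}
Let $H$ be a bipartite graph in which all vertices of one part have degree at most $d$, and let $c>0$. There is $C=C(c,H)$ such that every $n$-vertex $(c,t)$-sparse graph with at least $Ct^{1/d}n^{2-1/d}$ edges contains an induced copy of $H$.
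\end{lemma}

The following is Lemma 3.1 of~\cite{DGLLS}, with the quantitative dependence made explicit.

\begin{lemma}\label{lem:boot}
Let $H$ be a bipartite graph on $h$ vertices and let $c>0$. There is $C_0=C_0(c,H)$ such that, if $G$ is $(c,t)$-sparse and has no induced $H$, then $e(A,B)\le C_0(t/u)^{1/h}|A||B|$ for every positive integer $u$ and all sets $A,B$ of size at least $u$.
\end{lemma}

\begin{proof}
By averaging we may assume that $|A|=|B|=u$. Lemma~\ref{lem:fnp} with $d=h$ gives $e(A,B)\le2e(G[A\cup B])\le 2Ct^{1/h}(2u)^{2-1/h}$.
\end{proof}

\begin{lemma}[{\cite[Lemma 4.2]{HMST}}]\label{lem:reg}
Let $\alpha,C>0$ and $K=2^{3/\alpha+4}$. Every $n$-vertex graph with at least $Cn^{1+\alpha}$ edges has an induced subgraph, on $m\ge1$ vertices say, which has at least $\frac C4m^{1+\alpha}$ edges and whose maximum degree is at most $K$ times its minimum degree.
\end{lemma}

We also need a standard passage from sets to weights, used in the same way in~\cite{DGMPS}.

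\begin{lemma}\label{lem:weights}
Let $q$ be a positive integer. Suppose that for all sets $A,B\subseteq V(G)$ of size at most $q$, at most $\kappa q^2$ pairs $(u,v)\in A\times B$ satisfy $u\sim v$. If each of $f,g\colon V(G)\to[0,1/q]$ has sum at most $1$, then $\sum_{u\sim v}f(u)g(v)\le\kappa$.
\end{lemma}

\begin{proof}
The sum is bilinear in $(f,g)$. The permitted functions form a polytope whose extreme points are the functions $\mathbf 1_A/q$ with $|A|\le q$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:scattered}}\label{sec:main}

\subsection{Main lemmas}

Our first lemma links the two theorems. It rests on the familiar fact that very sparse graphs can be built by adding long paths, which was used for induced subgraphs by Scott, Seymour and Spirkl~\cite{SSS}.

\begin{lemma}\label{lem:ears}
If $\ell\ge2$ and $H$ is a bipartite graph with $\beta(H)\le1/(12\ell)$, then $H$ is $\ell$-scattered.
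\end{lemma}

\begin{proof}
Fix a bipartition $(A,B)$ and use induction on $v(H)$, the graph without vertices being trivial. If some vertex has degree at most one, delete it and use the set $R$ given by induction.

Otherwise, consider a component with $v$ vertices and $e$ edges, and put $\mu=e-v+1\ge1$. By assumption $e>12\ell\mu$. We claim that there is a path $P=x_0x_1\dots x_{4\ell-1}$ whose internal vertices have degree two in $H$. This is clear if the component is a cycle. If it is not, suppress its vertices of degree two. The resulting multigraph, which may have loops, has minimum degree at least three. So its numbers $v'$ and $e'$ of vertices and edges satisfy $3v'\le2e'$ and $e'-v'=\mu-1$, whence $e'\le3\mu-3$. One of its edges therefore represents more than $4\ell$ edges of $H$, and this gives $P$.

Delete the internal vertices of $P$, and let $R'$ be given by induction. Let $z$ be whichever of $x_{2\ell-1},x_{2\ell}$ lies in $A$, and set $R=R'\cup\{z\}$. A cycle through a deleted vertex contains all of $P$, so it is long enough and passes through $z$. A path between two vertices of $R'$ that uses a deleted vertex also contains all of $P$. Finally, a path from $z$ to $R'$ passes through an end of $P$, so it has length at least $2\ell-1$. Its length is even, and hence at least $2\ell$.
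\end{proof}

The next definition follows~\cite{CJL,DGLLS}, except that no large constant is needed in the threshold.

\begin{defn}\label{def:good}
Fix a graph $G$ and an integer $t$. Every $1$-path is \emph{good}. For $i\ge2$, an induced $i$-path is \emph{admissible} if both of its $(i-1)$-subpaths are good. An admissible $i$-path from $u$ to $v$ is \emph{good} if there are at most $t^{i-1}$ admissible $i$-paths from $u$ to $v$, and it is \emph{critical} otherwise.
\end{defn}

Three consequences of the definition will be used repeatedly.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item\label{P1} For $i\ge1$, there are at most $t^{i-1}$ good $i$-paths with given first and last vertices.
\item\label{P2} Every proper subpath of a critical path, of length at least one, is good.
\item\label{P3} If there is a critical $j$-path from $u$ to $v$, then there are more than $t^{j-1}$ of them.
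\end{enumerate}
In the next two lemmas we assume the following.
\begin{equation}\label{eq:host}
\text{$G$ is a $(1-\eps,t)$-sparse graph on $n$ vertices with all degrees in $[d,Kd]$, and $d\ge t\ge1/\eps$.}
\end{equation}
For sets $A,B$ of size at least $t$, at most $|A|\le\eps|A||B|$ pairs in $A\times B$ consist of two equal vertices. Hence
\begin{equation}\label{eq:clash}
|\{(u,v)\in A\times B:u\sim v\}|\le2\eps|A||B|.
\end{equation}

\begin{lemma}\label{lem:critical}
Let $\ell\ge2$, $\gamma=1/(2\ell^2K^\ell)$ and $\eps\le\gamma/2$. If $G$ satisfies~\eqref{eq:host} and $d^\ell\ge4t^{\ell-1}n$, then for some $2\le j\le\ell$ there are at least $\gamma nd^j$ critical $j$-paths in $G$.
\end{lemma}

\begin{proof}
There are at least $nd^\ell$ walks $v_0\dots v_\ell$. Fix positions $i,i'$ with $i'\ge i+2$. Once $v_{i+1},\dots,v_{i'-1}$ are chosen, we can apply~\eqref{eq:clash} to $N(v_{i+1})$ and $N(v_{i'-1})$. It follows that at most $2\eps n(Kd)^\ell$ walks have $v_i\sim v_{i'}$. So at most $\ell^2\eps K^\ell nd^\ell\le nd^\ell/4$ walks fail to be induced paths. By~\ref{P1}, at most $n^2t^{\ell-1}\le nd^\ell/4$ of the induced $\ell$-paths are good.

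Thus at least $nd^\ell/2$ induced $\ell$-paths are not good. In each of them, a shortest subpath of positive length that is not good is critical. A given $j$-path lies in at most $\ell(Kd)^{\ell-j}$ walks of length $\ell$, and there are fewer than $\ell$ possible values of $j$. The lemma follows.
\end{proof}

The key lemma converts critical paths into an induced copy of $H$. It makes no assumption relating $d$ to $n$.

\begin{lemma}\label{lem:key}
Let $j\ge2$, $K\ge1$ and $\gamma>0$, and let $H$ be $j$-scattered. If $\eps>0$ is sufficiently small in terms of $j,K,\gamma$ and $H$, then every graph that satisfies~\eqref{eq:host} and has at least $\gamma nd^j$ critical $j$-paths contains an induced copy of $H$.
\end{lemma}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Put $K=2^{3\ell+4}$ and $\gamma=1/(2\ell^2K^\ell)$. The graph $H$ is $j$-scattered for all $2\le j\le\ell$. Choose $\eps\le\gamma/2$ small enough for Lemma~\ref{lem:key} to hold for each of these $j$. With $C_0$ as in Lemma~\ref{lem:boot}, choose an integer $b\ge1/\eps$ such that $C_0b^{-1/v(H)}\le\eps$, and let $C=4Kb$.

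Suppose that an $n$-vertex $(c,t)$-sparse graph $G$ has at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges and no induced $H$. Put $\tau=bt$. By Lemma~\ref{lem:boot}, $G$ is $(1-\eps,\tau)$-sparse, and $e(G)\ge4K\tau^{1-1/\ell}n^{1+1/\ell}$. Lemma~\ref{lem:reg} gives an induced subgraph $G'$ on $n'$ vertices whose degrees lie in $[d,Kd]$, where $d\ge2\tau^{1-1/\ell}(n')^{1/\ell}$. Then $d^\ell\ge4\tau^{\ell-1}n'$, and since $d\le n'$ we also have $d\ge\tau$. So $G'$ satisfies~\eqref{eq:host} with $\tau$ in place of $t$. Lemmas~\ref{lem:critical} and~\ref{lem:key} now give an induced copy of $H$ in $G'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}]
If $\ex(n,H)=O(n^{1+1/(12\ell)})$, then $\beta(H)\le1/(12\ell)$ by~\eqref{eq:deletion}. So Theorem~\ref{thm:main} follows from Lemma~\ref{lem:ears} and Theorem~\ref{thm:scattered}.

For the corollary, let $\beta=\beta(H)>0$. By~\eqref{eq:deletion} it suffices to show that $\ex^*(n,H,s)=O(n^{1+24\beta})$. This is trivial if $\beta\ge1/24$. Otherwise $\ell=\lfloor1/(12\beta)\rfloor$ satisfies $\ell\ge2$ and $1/\ell\le24\beta$. The graph $H$ is $\ell$-scattered by Lemma~\ref{lem:ears}, and we apply Theorem~\ref{thm:scattered} with $c=1/s^2$ and $t=s$.
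\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Throughout this section, implicit constants depend only on $j,K,\gamma$ and $H$. In particular, they do not depend on $\eps$.

\subsection{Covering $H$ by paths}

We first extend $H$ to a graph that can be assembled from $j$-paths, one at a time.

\begin{claim}\label{cl:cover}
There are a graph $F$ containing $H$ as an induced subgraph, vertices $z_0,\dots,z_m$ of $F$ called \emph{hubs}, and $j$-paths $Q_1,\dots,Q_k$ with union $F$, such that the following hold. Each $Q_p$ starts at a hub and contains no other hub. For $p\ge2$, let $S_p$ be the set of non-hub vertices that $Q_p$ shares with $Q_1\cup\dots\cup Q_{p-1}$. Then there is $p'<p$ for which one of the following is true.
\begin{enumerate}[(a),itemsep=0pt]
\item $S_p=\emptyset$.
\item $S_p$ consists of one vertex, which is the last vertex of both $Q_p$ and $Q_{p'}$.
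\item For some $1\le r<j$, the paths $Q_p$ and $Q_{p'}$ have the same first $r+1$ vertices, and $S_p$ consists of these vertices apart from the hub.
\end{enumerate}
\end{claim}

\begin{poc}
Let $(A,B)$ and $R=\{z_1,\dots,z_m\}$ be as in Definition~\ref{def:scattered}. We give each vertex of $H$ a \emph{level}. A vertex at distance at most $j$ from $R$ has that distance as its level. Any other vertex has level $j-1$ or $j$, chosen to be even for vertices of $A$ and odd for vertices of $B$. As $R\subseteq A$, the levels of adjacent vertices differ by exactly one.

A vertex $v$ of level less than $j$ has at most one neighbour of lower level. Indeed, if $v$ is at distance more than $j$ from $R$, then all its neighbours have level $j$. Otherwise, two lower neighbours would give two distinct shortest paths from $v$ to $R$. Their union would contain a cycle, or a path between two vertices of $R$, of length at most $2j-2$.

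Add a new vertex $z_0$ of level $0$. If a vertex $v$ of level $i>0$ has no lower neighbour, join $z_0$ to $v$ by an $i$-path with new internal vertices of levels $1,\dots,i-1$. Afterwards, if a vertex of level $i<j$ has no higher neighbour, attach to it a pendant path with new vertices of levels $i+1,\dots,j$. Let $F$ be the resulting graph. Every new edge has a new end, so $H$ is induced in $F$. The vertices of level $0$ are $z_0,\dots,z_m$, and deleting them leaves a forest $F^-$.

Call a $j$-path \emph{rising} if its vertices have levels $0,1,\dots,j$ in this order. Every vertex and every edge of $F$ lies on a rising path. Two rising paths through a common vertex of level less than $j$ agree up to that vertex. In particular, a rising path is determined by its last edge.

The non-hub vertices of a rising path lie in a single component of $F^-$. List the rising paths component by component. Within a component $T$, order them so that each path after the first shares a non-hub vertex with an earlier one. This is possible because $T$ is connected. The first path of each component other than $Q_1$ satisfies (a), with $p'=1$.

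Let $Q_p$ be a later path of $T$. The earlier paths of $T$, without their hubs, form a subtree $T'$ of $T$. If $S_p$ has no vertex of level less than $j$, then (b) holds. Otherwise let $v$ be the highest such vertex, and let $Q_{p'}$ be an earlier path through $v$. Then $Q_p$ and $Q_{p'}$ agree up to $v$. Suppose that the last vertex $y$ of $Q_p$ also lay in $S_p$. Then $T'$ would contain the unique path in $T$ from $v$ to $y$, and so the last edge of $Q_p$. This would make $Q_p$ equal to an earlier path. Hence $y\notin S_p$, and (c) holds.
\end{poc}

We fix these objects, and aim to find an induced copy of $F$ in $G$.

\subsection{Spread random vertices}

Put $M=\eps^{-1/3}$. All random variables below take finitely many values. For a random vertex $X$ of $G$ and a random variable $\xi$, define
\[
\Delta(X\mid\xi)=\EE\sum_{v\in V(G)}\big(\PP[X=v\mid\xi]-M/t\big)_+ .
\]
We say that $X$ is \emph{spread given} $\xi$ if $\Delta(X\mid\xi)=O(1/M)$.

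\begin{claim}\label{cl:spread}
The following hold.
\begin{enumerate}[(i),itemsep=0pt]
\item If $\xi'$ is a function of $\xi$, then $\Delta(X\mid\xi')\le\Delta(X\mid\xi)$. If $X$ and $\zeta$ are independent given $\xi$, then $\Delta(X\mid\zeta)\le\Delta(X\mid\xi)$.
\item If $\xi$ takes at most $N$ values and every value of $(\xi,X)$ has probability at most $D/(Nt)$, then $\Delta(X\mid\xi)\le D/M$.
\item If $X$ and $Y$ are independent given $\xi$, and both are spread given $\xi$, then $\PP[X\sim Y]=O(1/M)$.
\end{enumerate}
\end{claim}

\begin{poc}
The first part of (i) is Jensen's inequality. For the second part, conditional independence gives $\Delta(X\mid\xi)=\Delta(X\mid(\xi,\zeta))\ge\Delta(X\mid\zeta)$.

In (ii), the sum in the definition of $\Delta$ vanishes for every value of $\xi$ of probability at least $D/(MN)$. The other values have total probability at most $D/M$, and the sum is always at most $1$.

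For (iii), condition on $\xi$ and let $f$ and $g$ be the conditional laws of $X$ and $Y$, truncated at $M/t$. Since $n\ge t$, any set of at most $t$ vertices extends to a set of exactly $t$ vertices. So by~\eqref{eq:clash}, Lemma~\ref{lem:weights} applies to $f/M$ and $g/M$ with $q=t$ and $\kappa=2\eps$. It gives $\sum_{u\sim v}f(u)g(v)\le2\eps M^2=2/M$. Restoring the truncated mass and averaging over $\xi$, we get
\[
\PP[X\sim Y]\le 2/M+\Delta(X\mid\xi)+\Delta(Y\mid\xi).\qedhere
\]
\end{poc}

\subsection{Choosing the hubs}

Let $\cW$ be the set of critical $j$-paths, and let $\cW(u,v)$ consist of those from $u$ to $v$. For a $(j-1)$-path $\pi$, let $A(\pi)$ be the set of vertices $a$ such that $a$ followed by $\pi$ is a member of $\cW$. Define
\[
\Pi=\Big\{\pi:\ |A(\pi)|\ge\frac{\gamma d}{2K^{j-1}}\Big\}.
\]
There are at most $n(Kd)^{j-1}$ paths of length $j-1$. So at most $\gamma nd^j/2$ members of $\cW$ end in a $(j-1)$-path outside $\Pi$. As $|A(\pi)|\le Kd$ for every $\pi$, it follows that $|\Pi|\ge\gamma nd^{j-1}/(2K)$.

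We make the following random choices.
\begin{enumerate}[(1),itemsep=0pt]
\item Choose $\pi\in\Pi$ uniformly. Let $x$ and $y$ be its first and last vertices.
\item Given $\pi$, choose $a_0,\dots,a_m\in A(\pi)$ uniformly and independently.
\item Given all of these, choose $P_i\in\cW(a_i,y)$ uniformly and independently, for $0\le i\le m$.
\end{enumerate}
The sets $\cW(a_i,y)$ are non-empty by the choice of $a_i$. Put $\theta=(x,a_0,\dots,a_m)$. This variable takes at most $n(Kd)^{m+1}$ values.

\begin{claim}\label{cl:path}
Fix $i$ and write $P_i=v_0v_1\dots v_j$, so that $v_0=a_i$ and $v_j=y$.
\begin{enumerate}[(i),itemsep=0pt]
\item For $0<r<j$, the vertex $v_r$ is spread given $(\theta,y)$.
\item For $0\le r'<r\le j$, the vertex $v_r$ is spread given $(\theta,v_1,\dots,v_{r'})$.
\item For $i'\ne i$ and $0\le r\le j$, we have $\PP[a_{i'}\sim v_r]=O(1/M)$.
\end{enumerate}
\end{claim}

\begin{poc}
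Let $0<r<j$. By~\ref{P1} and~\ref{P2}, at most $t^{r-1}t^{j-r-1}=t^{j-2}$ members of $\cW(a_i,y)$ have a prescribed vertex in position $r$. By~\ref{P3}, we have $|\cW(a_i,y)|>t^{j-1}$. Hence, for every vertex $v$,
\begin{equation}\label{eq:atom}
\PP[v_r=v\mid\pi,a_0,\dots,a_m]\le1/t .
\end{equation}
This proves (i).

For (ii), the bounds on $|\Pi|$ and $|A(\pi)|$ show that each value of $(\pi,a_0,\dots,a_m)$ has probability $O(1/(nd^{j+m}))$. A value of $(\theta,P_i)$ determines $x$ and $y$. Since $\pi$ is a good $(j-1)$-path from $x$ to $y$, this leaves at most $t^{j-2}$ possibilities for $\pi$. Using~\ref{P3}, we see that each value of $(\theta,P_i)$ has probability at most
\[
t^{j-2}\cdot O\Big(\frac1{nd^{j+m}}\Big)\cdot\frac1{t^{j-1}}=O\Big(\frac1{tnd^{j+m}}\Big).
\]
There are at most $(Kd)^{j-r}$ choices for $v_{r+1},\dots,v_j$ once $v_r$ is known. So each value of $(\theta,v_1,\dots,v_r)$ has probability $O(1/(tnd^{m+r}))$. On the other hand, $(\theta,v_1,\dots,v_{r-1})$ takes at most $n(Kd)^{m+r}$ values. Claim~\ref{cl:spread}(ii) gives the assertion for $r'=r-1$, and Claim~\ref{cl:spread}(i) gives it for smaller $r'$.

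For (iii), note that $|A(\pi)|=\Omega(d)$ and $d\ge t$. So, for small $\eps$, each $a_{i'}$ takes any given value with conditional probability at most $M/t$, given $\pi$. If $r=0$, we apply Claim~\ref{cl:spread}(iii) with $\xi=\pi$. If $0<r<j$, we apply it with $\xi=(\pi,a_i)$. Indeed, given this variable, $a_{i'}$ is uniform in $A(\pi)$ and independent of $P_i$, while $v_r$ is spread by~\eqref{eq:atom}. If $r=j$, then $a_{i'}$ and $v_j=y$ are the ends of an induced path of length $j\ge2$, so $a_{i'}\not\sim v_j$.
\end{poc}

\subsection{Finding an induced copy of $F$}

Let $\mu_i$ be the conditional law of $P_i$ given $\theta$. All the paths $P_i$ end at $y$. Hence, for each value of $\theta$, \emph{the last vertex has the same law under $\mu_0,\dots,\mu_m$}.

We define a random homomorphism $\phi\colon F\to G$. First sample $\theta$ and put $\phi(z_i)=a_i$ for every $i$. Let $z_{i(p)}$ be the hub of $Q_p$, and put $S_1=\emptyset$. For $p=1,\dots,k$ in turn, sample the path $\phi(Q_p)$ from $\mu_{i(p)}$, conditioned on agreeing with the values that $\phi$ already takes on $S_p$.

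By induction on $p$, this is well defined and $\phi(Q_p)$ has law $\mu_{i(p)}$ given $\theta$. Indeed, $\phi(S_p)$ is part of the path $\phi(Q_{p'})$, and it has the same law under $\mu_{i(p')}$ as under $\mu_{i(p)}$. This is trivial in case (a) of Claim~\ref{cl:cover}. It holds in case (b) by the previous paragraph, and in case (c) because $i(p)=i(p')$.

\begin{claim}\label{cl:pairs}
If no path $Q_p$ contains both of the distinct vertices $u,v\in V(F)$, then $\PP[\phi(u)\sim\phi(v)]=O(1/M)$.
\end{claim}

\begin{poc}
Suppose first that $u=z_{i'}$ is a hub. Take a path $Q_p$ containing $v$. Then $i(p)\ne i'$, and $(\theta,\phi(Q_p))$ has the same law as $(\theta,P_{i(p)})$. So Claim~\ref{cl:path}(iii) applies. We may therefore assume that neither $u$ nor $v$ is a hub.

Let $\cT$ be the tree on $\{1,\dots,k\}$ in which each $p\ge2$ is joined to $p'$, and label this edge by $S_p$. Suppose that $Q_p$ contains a non-hub vertex $w$ and is not the first path to do so. Then $w\in S_p\subseteq V(Q_{p'})$. Hence the indices of the paths containing $w$ form a subtree $\cT_w$, and an edge of $\cT$ lies in $\cT_w$ exactly when its label contains $w$.

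Consequently, if we delete an edge with label $S$ from $\cT$, then the paths on the two sides share no non-hub vertices other than those in $S$. Given $\theta$, the law of $\phi$ is a product of factors, each of which depends on just one $\phi(Q_p)$. So the restrictions of $\phi$ to the two sides are independent given $(\theta,\phi(S))$.

The subtrees $\cT_u$ and $\cT_v$ are disjoint. Consider the shortest path in $\cT$ from $\cT_u$ to $\cT_v$, and let $S$ and $S'$ be the labels of its first and last edges, which may coincide. Let $p\in\cT_u$ be its first vertex. Then $u\in V(Q_p)\setminus S$. The set $S$ is empty, or is the last vertex of $Q_p$, or is an initial segment of $Q_p$ without the hub. In each case, part (i) or (ii) of Claim~\ref{cl:path} shows that $\phi(u)$ is spread given $(\theta,\phi(S))$.

In the same way, $\phi(v)$ is spread given $(\theta,\phi(S'))$. Given this variable, $\phi(v)$ is independent of $(\theta,\phi(S))$, because $S\subseteq V(Q_p)$ and the last edge separates $p$ from $\cT_v$. By Claim~\ref{cl:spread}(i), $\phi(v)$ is also spread given $(\theta,\phi(S))$. Finally, $\phi(u)$ and $\phi(v)$ are independent given $(\theta,\phi(S))$, so Claim~\ref{cl:spread}(iii) completes the proof.
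\end{poc}

The graph $F$ depends only on $H$ and $j$, and $1/M=\eps^{1/3}$. So if $\eps$ is small enough, a union bound gives an outcome in which $\phi(u)\not\sim\phi(v)$ for every pair covered by Claim~\ref{cl:pairs}. Any other pair lies on a common path $Q_p$. Since $\phi(Q_p)$ is an induced path of $G$, the images of such a pair are distinct, and they are adjacent only if the two vertices are consecutive on $Q_p$. Thus $\phi$ is an isomorphism from $F$ to an induced subgraph of $G$. As $H$ is induced in $F$, Lemma~\ref{lem:key} is proved. \qed

\section{Proof of Theorem~\ref{thm:scaling}}\label{sec:scaling}

Let $H$ be connected and bipartite with $h\ge3$ vertices, and let $s\ge2$. Adding isolated vertices shows that $\ex^*(m,H,s)$ is non-decreasing in $m$, and that it is at least $1$ for $m\ge2$. As in the theorem, we write $m=\lfloor n/t\rfloor\ge2$.

\subsection{The upper bound}

We show that a random set of slightly fewer than $n/t$ vertices is very likely to induce a $K_{s,s}$-free graph. We may assume that $\eta\le1$. Put
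\[
\delta=\eta/4,\qquad k=\lceil4h/\delta\rceil,\qquad s=k+\lceil2(k+3)/\delta\rceil .
\]
Let $G$ be an $n$-vertex $(c,t)$-sparse graph with no induced $H$. Since $e(G)\le t^2(m+1)^2$, we may assume that $m$ is large in terms of $c$, $H$ and $\eta$. Let $u=\lceil tm^\delta\rceil$ and $\rho=m^{-\delta/(2h)}$. By Lemma~\ref{lem:boot}, $G$ is $(1-\rho,u)$-sparse. Note also that $\rho^kn\le n/m^2<u$.

For each $S\subseteq V(G)$ we define a set $D(S)$. If $|N(S)|<u$, let $D(S)=N(S)$. Otherwise, let $D(S)$ be the set of vertices with more than $\rho|N(S)|$ neighbours in $N(S)$. In both cases $|D(S)|<u$, the second by sparseness.

\begin{claim}\label{cl:finger}
If $X$ and $Y$ are the parts of a copy of $K_{s,s}$ in $G$, then there is $S\subseteq X$ with $|S|\le k$ such that $D(S)$ contains $X$ or $Y$.
\end{claim}

\begin{poc}
Start with $S=\emptyset$. While $|N(S)|\ge u$ and $X\not\subseteq D(S)$, add a vertex of $X\setminus D(S)$ to $S$. Each step multiplies $|N(S)|$ by at most $\rho$, so there are at most $k$ steps. At the end, either $X\subseteq D(S)$, or $|N(S)|<u$ and $Y\subseteq N(S)=D(S)$.
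\end{poc}

Let $U$ be a uniformly random set of $r=\lceil m^{1-2\delta}\rceil$ vertices, so that $2\le r\le m$. Any given $i$ vertices lie in $U$ with probability at most $(r/n)^i$, and $ru/n\le4m^{-\delta}\le m^{-\delta/2}$. If $G[U]$ contains $K_{s,s}$, then by Claim~\ref{cl:finger}, $U$ contains a set $S$ of size at most $k$ together with $s-k$ further vertices of $D(S)$. The probability of this is at most
\[
\sum_{i=0}^kn^iu^{s-k}\Big(\frac rn\Big)^{i+s-k}\le(k+1)m^km^{-\delta(s-k)/2}\le m^{-2}.
\]
The graph $G[U]$ has no induced $H$, so
\[
\frac{r^2}{2n^2}\,e(G)\le\EE\,e(G[U])\le\ex^*(r,H,s)+r^2m^{-2}\le2\,\ex^*(m,H,s).
\]
Since $n/r\le2tm^{2\delta}$, we conclude that $e(G)\le16t^2m^{\eta}\,\ex^*(m,H,s)$.

\subsection{The lower bound}

This part holds for every fixed $s\ge2$. It uses clique blow-ups, as in~\cite{DGLL,FNP}. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, there is $q=q(c,s)$ such that every $K_{s,s}$-free graph satisfies the hypothesis of Lemma~\ref{lem:weights} with $\kappa=1-c$. Let $t\ge q$ and $b=\lfloor t/q\rfloor$. Take an extremal graph $G_0$ for $\ex^*(m,H,s)$. Replace each vertex by a clique of size $b$ and each edge by a complete bipartite graph. Then add isolated vertices to obtain an $n$-vertex graph $G$. We have
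\[
e(G)\ge b^2e(G_0)\ge(2q)^{-2}t^2\,\ex^*(m,H,s).
\]

If $|A|\ge t$, then each of the cliques contains at most a $1/q$ fraction of $A$. Given two such sets $A$ and $B$, apply Lemma~\ref{lem:weights} in $G_0$ to these fractions. This gives $e(A,B)\le(1-c)|A||B|$, so $G$ is $(c,t)$-sparse.

Two vertices of the same clique are adjacent and have the same neighbours otherwise. A connected triangle-free graph on at least three vertices has no such pair, and no isolated vertex. So an induced copy of $H$ in $G$ would lie in $h$ different cliques and give an induced copy in $G_0$. Hence $G$ has no induced $H$, and Theorem~\ref{thm:scaling} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:scattered}. By Conlon's theorem~\cite{Con}, there is $q=q(\ell)$ with $\ex(m,\Theta^q_\ell)=\Omega(m^{1+1/\ell})$. If $H$ contains $\Theta_\ell^q$ and $s=v(H)$, then $\ex^*(m,H,s)\ge\ex(m,H)=\Omega(m^{1+1/\ell})$. Now apply the lower bound just proved.
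\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not proved Conjecture~\ref{conj} as stated. Our results show that $\ex(n,H)=O(n^{1+\alpha})$ implies $\ex^*(n,H,s)=O(n^{1+(12+o(1))\alpha})$, where $o(1)\to0$ as $\alpha\to0$. The factor $12$ arises entirely in Lemma~\ref{lem:ears}, and it would be interesting to know its best possible value. Theorem~\ref{thm:main} gives no information when $\alpha>1/24$, and our method does not address the corresponding question at the dense end of the scale.

\begin{prob}
Is there an absolute constant $\kappa>0$ such that every bipartite graph $H$ with $\ex(n,H)=O(n^{2-\delta})$ satisfies $\ex^*(n,H,s)=O_s(n^{2-\kappa\delta})$?
\end{prob}

By Theorem~\ref{thm:scaling}, a positive answer would extend at once to $(c,t)$-sparse graphs, with any smaller value of $\kappa$. Finally, Lemma~\ref{lem:boot} requires the host graph to have no induced copy of $H$ at all. For this reason our arguments do not settle the supersaturation problem of~\cite{DGLLS} for small $c$, the case left open in~\cite{DGMPS}.

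\end{document}
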